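# The reductions of the vector $k$-constrained KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the reductions of the $n$-vector $k$-constrained KP hierarchy, including the Gelfand–Dickey case $n=0$, up to Darboux transformations and constraints that do not change the number of arbitrary functions. Compatibility with one flow of order prime to $k$ is enough. A reduction in which an arbitrary function survives all Darboux transformations comes from a spectral curve, possibly combined with a duality of BKP/CKP type or with one of five exceptional representations.

## §1. Introduction

Many soliton equations in one space variable are obtained by constraining the Lax operator $L=\partial+u_1\partial^{-1}+u_2\partial^{-2}+\cdots$ of the KP hierarchy
$$\partial_mL=[B_m,L],\qquad B_m=(L^m)_+,\tag{1.1}$$
where $\partial=\partial/\partial x$ and $\partial_m=\partial/\partial t_m$. The $n$-vector $k$-constrained hierarchy of Sidorenko and Strampp [SS] is given by
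$$L^k=\partial^k+\sum_{j=0}^{k-2}w_j\partial^j+\sum_{i=1}^nq_i\partial^{-1}r_i,\tag{1.2}$$
$$\partial_mq_i=B_m(q_i),\qquad \partial_mr_i=-B_m^*(r_i).\tag{1.3}$$
For $n=0$ it is the Gelfand–Dickey hierarchy. Van de Leur [L] showed, for polynomial $\tau$-functions, that the corresponding points $W$ of Sato's Grassmannian are those with
$$z^kW'\subset W\quad\text{for a subspace } W'\subset W \text{ of codimension } n.\tag{1.4}$$
Helminck and van de Leur [HL] extended this to the Segal–Wilson Grassmannian and identified (1.2–3) with Krichever's rational reductions [Kr].

The system (1.1–3) has $k-1+2n$ fields, and it contains many smaller systems. Among them are the reductions of orthogonal and symplectic type [DJKM, DS, FM], such as the Sawada–Kotera equation, and the systems attached to vector bundles on curves by Krichever and Novikov [KN]. All are found by imposing a structure on the linear problem, for instance a reduction group in the sense of Mikhailov [Mi], and checking that the flows preserve it. The reduction problem asks for *all* constraints that a flow preserves. As far as we know, it has not been solved even for the Gelfand–Dickey equations.

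We solve it here in the following sense. Take a solution of (1.1–3) for a single $m\ge2$ prime to $k$. Suppose that $w_j,q_i,r_i$ and their $x$-derivatives satisfy a non-zero polynomial equation, of any order and degree. We prove that one of the following holds.

**(a)** $L$ has a Darboux transform each of whose coefficients satisfies an algebraic ordinary differential equation in $x$.

**(b)** $L$ has a Darboux transform that satisfies (1.4) with a smaller $n$.

**(c)** There is a second constraint: $f(L)$ is a quotient of differential operators for some $f\in\mathbb C((z^{-1}))$ outside $\mathbb C(z^k)$.

**(d)** $L$ is *self-dual*: there are a series $h=z+O(z^{-1})$ with constant coefficients and a quotient $Q\neq0$ of differential operators such that
$$h(L)\,Q=-Q\,h(L)^*.\tag{1.5}$$

**(e)** $(k,n)=(6,3)$, and the $9\times9$ linear problem has holonomy algebra $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, in the sense of §4.

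This is a corollary of Theorem 4.6, which also describes everything that lies inside (b)–(e). Let $d(L)$ be the largest number of coefficients of $L$ that are differentially independent with respect to $x$. This is the number of fields of the smallest reduction containing $L$. Darboux transformations can add fields of Burgers type, so we let $d_0(L)$ be the minimum of $d$ over all Darboux transforms of $L$. Case (a) is $d_0(L)=0$.

We attach to $L$ a curve, a divisor $\kappa$ of $k$ and an integer $\nu\le n$. Apart from a short list with $\kappa=6$ or $(\kappa,\nu)=(2,2)$, a non-zero $d_0(L)$ is then one of
$$\kappa-1+2\nu,\qquad \frac{\kappa-1}2+\nu,\qquad \frac\kappa2+\nu,\qquad\frac\kappa2-1+\nu .$$
In §5 we show that all types, including the exceptional ones, occur. We do not classify the solutions in (a), which include the finite-gap and Painlevé solutions. Some condition on $m$ is necessary, since for $n=0$ and $m=k$ the flow is trivial.

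The main step is Proposition 3.2: a nonlinear dispersion law forces the variations of the linear problem along a reduction to close into a Lie algebra. It uses Marvan's characteristic element [Ma, Sa] and the equation for formal conservation laws from the symmetry approach [MSY]. Related Lie algebras are studied in [IM]. We identify our algebra by theorems of Gabber and Kostant, as Katz does for differential Galois groups [Ka]. The descent in Proposition 4.4 is a Lie algebra analogue of the trace field argument for linear groups [P].

## §2. The spectral module of a point of the Grassmannian

Let $S$ be a non-empty set of integers $m\geq2$ such that $S\cup\{k\}$ has greatest common divisor $1$. Fix a meromorphic or formal solution of (1.1–3) for $m\in S$. Let $F$ be the algebraic closure of the field generated by $w_j,q_i,r_i$ and their derivatives.

We use only that the common constants of $\partial$ and the $\partial_m$ in $F$ form the field $\mathbb C$. Any algebraically closed field of characteristic zero would do in its place. So the results also apply to the generic solution of an irreducible reduction.

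Put $\mathcal D=F[\partial]$, $\mathcal E=F((\partial^{-1}))$, $H=F((z^{-1}))$ and $\lambda=z^k$. Quotients of elements of $\mathcal D$ are called *rational*. On the free module $\mathcal H=\mathcal E\psi$ define
$$z\cdot X\psi=XL\psi,\qquad \partial_m(X\psi)=(\partial_m(X)+XB_m)\psi .$$
By (1.1) these operators commute with each other and with $\partial$. We have $\mathcal H=H\psi$ and
$$\partial\psi=(z+O(z^{-1}))\psi,\qquad\partial_m\psi=(z^m+O(z^{-1}))\psi .\tag{2.1}$$
Thus $\psi$ is the wave function, and $W=\mathcal D\psi$ is the point of the Grassmannian, taken over $F$.

Call a subspace *stable* if $\partial$ and all $\partial_m$ preserve it. Two subspaces are *commensurable* if their intersection has finite codimension in both. The space $\mathcal DT\psi$, with $T\ne0$, is commensurable with $W$ exactly when $T$ is rational. If moreover $T$ is monic and $\mathcal DT\psi$ is stable, then $TLT^{-1}$ satisfies (1.1) and is called a *Darboux transform* of $L$. Following [CHIY], the *spectral field* is
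$$\mathcal K=\{f\in\mathbb C((z^{-1})) \mid f(L)\text{ is rational}\}.$$

We need two elementary tools.

*Exponents.* Let $M$ be a finite-dimensional $H$-space on which $\partial$ acts by the Leibniz rule. Call it *split* if $M=\bigoplus_{c\in\mathbb C}M_c$, where $M_c$ has an $F[[z^{-1}]]$-lattice preserved by $\partial-cz$. The numbers $c$, with multiplicities $\dim M_c$, are its *exponents*.

By recursive block diagonalization, $M$ is split if $z^{-1}\partial$ preserves a lattice $\Gamma$ and is diagonalizable on $\Gamma/z^{-1}\Gamma$ with complex eigenvalues. Comparing leading terms shows that different $M_c$ have no common subquotient. Hence the decomposition is unique and passes to $\partial$-invariant subspaces and to quotients. Exponents add in tensor products.

Suppose that $M=M'\otimes H$, where $M'$ is defined over $F((h^{-s}))$ and $h=z+\cdots\in\mathbb C((z^{-1}))$. The Galois automorphism $h\mapsto\zeta h$ sends $M_c$ to $M_{\zeta c}$. So the exponents are invariant under the group $\mu_s$ of $s$-th roots of unity. Also, $M'$ is the sum of a *slow part* $M'^{\,\rm sl}$, which spans $M_0$, and a *fast part* $M'^{\,\rm f}$, which spans the other $M_c$.

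For $c\ne0$, a basis of the lattice in $M_c$ is a basis of $M_c$ over $\mathcal E$. Therefore the fast part is an $\mathcal E$-space, its $\mathcal E$-subspaces are closed, and
$$\dim_{\mathcal E}M'^{\,\rm f}=\tfrac1s\dim_H(M/M_0).\tag{2.2}$$

*Bounded subspaces.* Consider a finite-dimensional vector space over the function field of a projective curve over $F$. An $F$-subspace is *bounded* if it lies in an $\mathcal O_P$-lattice at every point $P$, and in the $\mathcal O_P$-span of a fixed basis at almost every $P$. The second condition is automatic inside a finitely generated $\mathcal D$-submodule. A bounded subspace consists of sections of a vector bundle, so it is finite-dimensional.

For an $F(\lambda)$-space $M$ write $M_\infty=M\otimes F((\lambda^{-1}))$.

**Proposition 2.1.** *The space $F(\lambda)W$ has a smallest non-zero stable $F(\lambda)$-subspace $V$, and $\dim V\le k+n$. The space $W_0=W\cap V$ spans $V$ and has finite codimension in $W$. The natural map $V_\infty\to\mathcal H$ identifies $V_\infty^{\rm f}$ with $\mathcal H$.*

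*Proof.* Let $\mathcal U$ be the $F[\lambda]$-span of the $\partial^j\psi$, $0\le j<k$, and the $\partial^{-1}r_i\psi$. By (1.2) it is $\partial$-invariant, so it contains $W$.

In $\mathcal U\otimes_{F[\lambda]}H$ take the lattice generated by the $\partial^j\psi\otimes z^{-j}$ and the $\partial^{-1}r_i\psi\otimes1$. Modulo $z^{-1}$, the operator $z^{-1}\partial$ permutes the first generators cyclically and kills the others. So this space is split, and its non-zero exponents are simple and lie in $\mu_k$.

The quotient $\mathcal H\otimes_{F((\lambda^{-1}))}H$ has exponents $\mu_k$. They form one Galois orbit, so $\mathcal H$ is irreducible over $F((\lambda^{-1}))$. Hence $M_\infty^{\rm f}\cong\mathcal H$ for every non-zero stable $M\subset F(\lambda)W$.

It follows that $F(\lambda)W/M$ has only the exponent $0$. The image of $W$ in this quotient is therefore bounded at $\infty$. It is bounded elsewhere because $W\subset\mathcal U$. So $W\cap M$ has finite codimension in $W$. Any two such $M$ therefore meet, and there is a smallest one. The span of $W_0$ is stable, so it equals $V$. $\square$

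We call $V$ the *spectral module*. For $P\in\mathbb P^1(F)$ put $\Gamma_P=\mathcal O_PW_0$, and let $W_c=\bigcap_P\Gamma_P$. These spaces are stable, and $\Gamma_P$ is a lattice for $P\ne\infty$.

The closure of $\Gamma_\infty$ in $V_\infty$ is open, projects onto $\mathcal H$, and has bounded slow projection. Multiplying by a high power of $\lambda^{-1}$ shows that it contains $\mathcal H$. Thus
$$\Gamma_\infty=V\cap(\mathcal H\oplus\Gamma^{\rm sl}),\tag{2.3}$$
where $\Gamma^{\rm sl}$ is a lattice in $V_\infty^{\rm sl}$. The slow part is the kernel of $V_\infty\to\mathcal H$, and the fast part is $\bigcap_j\lambda^{-j}\overline{\Gamma}_\infty$. So both parts, and $\Gamma^{\rm sl}$, are stable.

**Proposition 2.2.**

**(1)** *We have $W_c=\mathcal D\psi_c$, where $\psi_c$ is the wave function of a Darboux transform $L_c$. It satisfies (1.4) with codimension at most $\dim V-k$.*

**(2)** *The $F(\lambda)$-linear endomorphisms of $V$ that commute with $\partial$ and all $\partial_m$ are the multiplications by elements of $\mathcal K$.*

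*Proof.* (1) The elements $X\psi\in W_c$ with $X$ of order $\le0$ form a bounded subspace. So $W_c$ has a monic element $\psi_c$ of least order, and division with remainder gives $W_c=\mathcal D\psi_c$. This space contains $W_0$, so it is commensurable with $W$. Finally, $\lambda$ maps the kernel of $W_c\to\Gamma^{\rm sl}/\lambda^{-1}\Gamma^{\rm sl}$ into $W_c$.

(2) Such an endomorphism acts on $V^{\rm f}_\infty=\mathcal H$. As the exponents there are distinct, it is multiplication by some $f\in H$, and $f$ must have constant coefficients. If $f\neq0$, then $fW_c$ arises from $W_c$ by changing finitely many of the lattices $\Gamma_P,\Gamma^{\rm sl}$. So it is commensurable with $W_c$, and $f\in\mathcal K$.

Conversely, if $0\ne f\in\mathcal K$, then $fW_0\cap W_0\ne0$. Minimality gives $fV=V$. $\square$

In particular $\mathcal K$ is finite over $\mathbb C(\lambda)$. It is the function field of a smooth projective curve $C$, and the inclusion $\mathcal K\subset\mathbb C((z^{-1}))$ singles out a point $p\in C$. Let $K=F(\lambda)\mathcal K$ be the function field of $C$ over $F$. Its completion at $p$ lies between $F((\lambda^{-1}))$ and $H$, so it is $K_p=F((z^{-\kappa}))$ with $\kappa\mid k$. Write
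$$N=\dim_KV=\kappa+\nu .$$

The whole fast part of $V_\infty$ lies over $p$. This has two consequences.

- At every point $P\neq p$ of $C$ over $F$, the space $\mathcal O_PW_0$ is a stable lattice in $V$.
- The space $\hat V=V\otimes_KH$ has the exponents $c\in\mu_\kappa$ once each and the exponent $0$ with multiplicity $\nu\le n$.

By (2.1) and (2.3), $\hat V_c$ has a lattice preserved by
$$\partial-cz\quad\text{and all}\quad\partial_m-(cz)^m.\tag{2.4}$$
We denote by $\Lambda$ the operator on $\hat V$ that equals $c$ on $\hat V_c$.

## §3. Linearization and the characteristic element

Let $\Omega$ be the module of Kähler differentials $\delta a$ of $F$ over $\mathbb C$, modulo $\mathcal D$-torsion. It is a free $\mathcal D$-module. Its rank $d$ is the differential transcendence degree of $F$, because elements are differentially independent exactly when their differentials are $\mathcal D$-independent.

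Choose a basis, written as a column $\phi$, and put
$$\delta a=\ell_a\phi,\qquad\partial_m\phi=G_m\phi .$$
Here $\ell_a$ is a row and $G_m$ a matrix over $\mathcal D$.

**Lemma 3.1.** *After a change of basis over $\mathcal E$, each $G_m$ takes the form $C_m\partial^m+(\text{lower order})$ with $C_m$ constant and diagonal. For every index $a$, some $C_m$ has a non-zero $a$-th entry.*

*Proof.* Give $\partial$ weight $1$, $w_j$ weight $k-j$, and $q_i,r_i$ weight $(k+1)/2$. Then $\partial_m$ is homogeneous of weight $m$. Let $\eta$ be the column with entries
$$\partial^{j-k}\delta w_j,\qquad\partial^{-1}\delta q_i,\qquad\partial^{-1}\delta r_i,$$
and let $\Gamma\subset\mathcal E\otimes_{\mathcal D}\Omega$ be their span over the operators of order $\le0$.

The differential of an element of weight $s$ lies in $\partial^{\lfloor s\rfloor}\Gamma$. In the equation for $w_j$, each factor of a nonlinear term has weight less than $m+k-j$. In (1.3), the coefficients of $B_m$ and $B_m^*$ have weight at most $m$. Hence only the linear terms contribute to $\partial_m\eta$ modulo $\partial^{m-1}\Gamma$. This gives $\partial_m\eta\equiv\partial^mA_m\eta$ with $A_m$ constant.

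On the $q_i$ and $r_i$, the matrix $A_m$ is $\pm1$. To find it on the $w_j$, perturb $\partial^k$ by $e^xw(\partial)$, where $\deg w\le k-2$. The linearized Lax equation is
$$\partial_mw(y)\equiv\big((y+1)^m-y^m\big)\,w(y)\mod (y+1)^k-y^k .$$
The modulus has the simple roots $1/(\omega-1)$ with $1\neq\omega\in\mu_k$. So the $A_m$ are simultaneously diagonalizable, and their eigenvalues on this block are $(\omega^m-1)/(\omega-1)^m$. By the assumption on $S$, for each $\omega$ one of these is non-zero.

Diagonalize, and choose among the new generators a basis of $\Gamma$. $\square$

For a $\mathcal D$-module $X$, the series $\sum_{j\le j_0} x_j\partial^j$ form an $\mathcal E$-bimodule, with $\partial\circ x=x\partial+x'$. Let $X^\natural$ be the space of rows of $d$ such series. If $\partial_m$ acts on $X$, it acts on $X^\natural$ by
$$D_m\Theta=\partial_m(\Theta)+\Theta G_m .$$
Extend $a\mapsto\ell_a$ to $K$ by $\ell_f=0$ for $f\in\mathcal K$. If $a\in\mathcal O_P$, then $\ell_a$ has coefficients in $\mathcal O_P$.

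In a basis of $V$, write the operators as $\partial+U$ and $\partial_m+U_m$. On $\mathcal G=\operatorname{End}_KV$ they induce derivations $\nabla$ and $\nabla_m$. Define $\theta\in\mathcal G^\natural$ and a row $\chi=(\chi_1,\dots,\chi_d)$ of elements of $\mathcal G$ by
$$\theta=\partial^{-1}\circ\ell_U,\qquad\theta_-=\partial^{-1}\circ\chi=\sum_{j\ge0}(-1)^j(\nabla^j\chi)\,\partial^{-j-1}.\tag{3.1}$$
The row $\chi$ is the characteristic element.

The map $\hat\delta v=\ell_v+\theta v$ from $V$ to $V^\natural$ commutes with $\partial$ and satisfies $\hat\delta(av)=a\hat\delta v+v\ell_a$. It is the only such map, since the difference of two is a $\Theta\in\mathcal G^\natural$ with $\partial\circ\Theta=0$.

So $\chi$ does not depend on the basis, or on whether we work over $K$ or $F(\lambda)$. It can be defined in the same way for any finite-dimensional differential module, and it is compatible with submodules. Computing in a basis of a $\partial$-invariant $\mathcal O_P$-lattice shows that $\hat\delta$ and $\chi$ preserve that lattice.

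For a column $A$ over $\mathcal D$, integration by parts gives
$$(\theta A)_-=\partial^{-1}\circ\sum_aA_a^*(\chi_a).\tag{3.2}$$
Put
$$\mathfrak m=\sum_a\mathcal D\chi_a,\qquad\bar{\mathfrak m}=\{Y\in\mathcal G\mid XY\in\mathfrak m\text{ for some }0\ne X\in\mathcal D\},$$
where $\partial$ acts through $\nabla$.

**Proposition 3.2.** *The space $\mathfrak m$ is stable, and $[\mathfrak m,\bar{\mathfrak m}]\subset\bar{\mathfrak m}$. Hence the Lie algebra generated by $\mathfrak m$ has the same rank over $\mathcal D$ as $\mathfrak m$.*

*Proof.* The linearized zero curvature equation is $D_m\ell_U=\partial\circ\ell_{U_m}$, that is, $D_m\theta=\ell_{U_m}$. Taking negative parts and using (3.2), we find
$$\nabla_m\chi_b=-\sum_a(G_m)_{ab}^*(\chi_a).\tag{3.3}$$
So $\mathfrak m$ and $\bar{\mathfrak m}$ are stable. The identities $\partial\circ\theta=\ell_U$ and $D_m\theta=\ell_{U_m}$ also show that the map $Y\mapsto\ell_Y+[\theta,Y]$ intertwines $\nabla,\nabla_m$ with $\partial,D_m$. Here the bracket is taken coefficientwise.

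Let $\mathcal T=\mathcal G/\bar{\mathfrak m}$, a torsion-free $\mathcal D$-module. The map above induces $\rho:\bar{\mathfrak m}\to\mathcal T^\natural$. The Leibniz term $Y\ell_a$ vanishes in $\mathcal T^\natural$, so $\rho$ is $\mathcal D$-linear. By (3.3), the matrix $R$ with rows $\rho(\chi_a)$ satisfies
$$\partial_m(R)+RG_m+G_m^\dagger R=0,\tag{3.4}$$
where $\dagger$ is the adjoint transpose.

A change of basis $\phi\mapsto\Sigma\phi$ preserves (3.4) if $R$ is replaced by $(\Sigma^\dagger)^{-1}R\Sigma^{-1}$. So we may assume that the $G_m$ are as in Lemma 3.1.

Suppose that $R=R_0\partial^s+R_1\partial^{s-1}+\cdots$ with $R_0\ne0$. Let $\mathcal T_0$ be the $F$-span of the entries of $R_0$. Take an entry $(R_0)_{ab}\ne0$, and choose $m$ such that $C_m=\operatorname{diag}(c_1,\dots,c_d)$ has $c_a\ne0$. The coefficient of $\partial^{s+m}$ in (3.4) gives
$$c_b+(-1)^mc_a=0.$$
Since $m\geq2$, the term $\partial_m(R)$ does not contribute to the coefficient of $\partial^{s+m-1}$. That coefficient gives
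$$\big(c_b+(-1)^mc_a\big)(R_1)_{ab}+(-1)^m\,m\,c_a\nabla(R_0)_{ab}\in\mathcal T_0 .$$
Hence $\nabla\mathcal T_0\subset\mathcal T_0$. But a torsion-free module has no non-zero submodule of finite dimension over $F$. So $R=0$.

Thus $\rho$ vanishes on $\mathfrak m$. As $\mathcal T^\natural$ is an $\mathcal E$-space, $\rho$ vanishes on $\bar{\mathfrak m}$. By (3.1), the negative part of $\rho(Y)=0$ says that $[\nabla^j\chi_a,Y]\in\bar{\mathfrak m}$ for all $j$ and $a$. $\square$

**Proposition 3.3.** $d_0(L)=d(L_c)=\operatorname{rank}_{\mathcal D}\mathfrak m$.

*Proof.* Let $J$ be the right $\mathcal D$-module of columns $A$ with $(\theta A)_-=0$. By (3.2) it has rank $d-\operatorname{rank}\mathfrak m$. For a Darboux transform $\tilde L$, let $J(\tilde L)$ consist of the $A$ with $\ell_uA=0$ for all coefficients $u$ of $\tilde L$. It has rank $d-d(\tilde L)$. So it suffices to prove
$$J(\tilde L)\subset J\subset J(L_c).$$

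Let $\tilde\psi$ be the wave function of $\tilde L$, and $F_1$ the differential field generated by the coefficients of $\tilde L$. The finite-dimensional $F(\lambda)$-space spanned by $\mathcal D\tilde\psi$ contains $V$. Since $\partial^j\tilde\psi\in F_1((z^{-1}))\tilde\psi$, its matrix $U$ in the basis $\tilde\psi,\partial\tilde\psi,\dots$ has entries in $F_1(\lambda)$. For $A\in J(\tilde L)$ we get $\ell_UA=0$. This proves the first inclusion.

Now let $A\in J$. Then $\Delta v=(\hat\delta v)A$ maps $V$ into $V[\partial]$, and it maps $\Gamma_P$ into $\Gamma_P[\partial]$ for $P\ne\infty$.

The induced map $\Gamma_\infty\to(V/\Gamma_\infty)[\partial]$ is $\mathcal O_\infty$-linear and commutes with $\partial$. Since $\Gamma_\infty=\mathcal O_\infty\mathcal D\psi_c$, it factors through some $\Gamma_\infty/\lambda^{-j}\Gamma_\infty$, which is finite-dimensional by (2.3). Left multiplication by $\partial$ raises the order, so this map is zero. Therefore $\Delta\psi_c\in W_c[\partial]$.

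Let the operators in $W_c[\partial]$ act on a differential indeterminate $y$. Then $\Delta\psi_c=\Theta\psi_c$, where $\Theta=\sum_{i=0}^s\omega_i\partial^i$ and the $\omega_i$ are linear forms in $y,y',\dots$. For $X\in\mathcal D$ we have
$$\Delta(X\psi_c)=(\Delta X+X\Theta)\psi_c,$$
where $\Delta$ acts on coefficients by $a\mapsto\ell_aA(y)$.

Write $L_c^k=Y^{-1}X$ with $X,Y\in\mathcal D$, and apply $\Delta$ to $X\psi_c=\lambda Y\psi_c$. This gives
$$\Delta(L_c^k)=[\Theta,L_c^k].$$
The left side has order at most $k-2$. On the right, the coefficient of $\partial^{s+k-1}$ is $-k\omega_s'$, which is non-zero unless $\omega_s=0$. Hence $\Theta=0$ and $\Delta L_c=0$, that is, $A\in J(L_c)$. $\square$

## §4. Identification of the reductions

Until the corollaries we assume that $d_0=d_0(L)>0$. Let $\mathfrak s$ be the Lie algebra over $F$ generated by the traceless parts of the elements of $\mathfrak m$. We call $\mathfrak h=K\mathfrak s$ the *holonomy algebra*. Both are stable, and $\mathfrak s$ preserves the lattices $\mathcal O_PW_0$ for $P\ne p$.

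Let $\mathcal R\subset\mathcal K$ be the ring of functions regular outside $p$. The traces of elements of $\mathfrak m$ lie in $F\otimes\mathcal R$, which is a torsion $\mathcal D$-module. Propositions 3.2 and 3.3 therefore give
$$\operatorname{rank}_{\mathcal D}\mathfrak s=d_0 .\tag{4.1}$$

**Lemma 4.1.** *The only stable commutative semisimple $K$-subalgebra of $\mathcal G$ containing $1$ is $K$.*

*Proof.* Let $Z$ be one. Its idempotents are killed by all derivations, so $Z$ is a field by Proposition 2.2.

Let $P$ be a point of $C$ over $F$ that is not defined over $\mathbb C$. The order $Z\cap\operatorname{End}(\mathcal O_PW_0)$ is stable, and hence so is its discriminant ideal. One of our derivations maps the local parameter $\lambda-\lambda(P)$ to a unit, so this ideal is $\mathcal O_P$.

Thus $Z/K$ is ramified only at complex points. Such a covering is defined over $\mathbb C$ [SGA, XIII.4.6]. So $Z$ is generated over $K$ by elements algebraic over $\mathcal K$. All derivations kill these, so they lie in $\mathcal K$ by Proposition 2.2. $\square$

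**Proposition 4.2** (cf. [Ka, 2.8.1]). *Let $\mathfrak g\subset\mathfrak{sl}_N$ be semisimple and irreducible, over an algebraically closed field of characteristic zero. Suppose that it is normalized by $\operatorname{diag}(c_1,\dots,c_N)$, where the $c_i$ are the elements of $\mu_\kappa$ and $\nu$ zeros. Then $\mathfrak g=\mathfrak{sl}_N$, or $\kappa$ is even and $\mathfrak g$ is $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, or $\kappa=6$ and $\mathfrak g$ is one of*
$$\begin{aligned}N=7:&\quad G_2;\\ N=8:&\quad\mathfrak{so}_7\ (\text{spin}),\ \ \mathfrak{sl}_3\ (\text{adjoint}),\ \ \mathfrak{sl}_2^{\oplus3},\ \ \mathfrak{sl}_2\oplus\mathfrak{sp}_4,\ \ \mathfrak{sl}_2\oplus\mathfrak{sl}_4;\\ N=9:&\quad\mathfrak{sl}_3\oplus\mathfrak{sl}_3.\end{aligned}\tag{4.2}$$
*The sums act on tensor products of standard representations.*

*Proof.* We may work over $\mathbb C$. We use the following results of Gabber and Kostant on irreducible semisimple $\mathfrak g$ [Ka, Theorems 1.0–1.3].

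1. If a diagonal group with characters $\xi_i$ normalizes $\mathfrak g$, then $\mathfrak g$ contains every traceless diagonal $X$ such that $X_i+X_j=X_a+X_b$ whenever $\xi_i\xi_j=\xi_a\xi_b$.
2. If $\mathfrak g$ contains $\operatorname{diag}(N-1,-1,\dots,-1)$, it is $\mathfrak{sl}_N$.
3. If $\mathfrak g$ contains $\operatorname{diag}(1,0,\dots,0,-1)$, it is $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$.
4. If $\mathfrak g$ contains all $\operatorname{diag}(x+y,x,y,0,\dots,0,-y,-x,-x-y)$, it is one of these three or belongs to (4.2).

Apply the first result with $\xi_i=e^{tc_i}$. A non-zero sum of two unit vectors in the plane determines its summands. So the only non-trivial coincidences between sums of two elements of $\mu_\kappa\cup\{0\}$ are the sums equal to zero and, when $6\mid\kappa$, the relations $c+0=c\epsilon+c\epsilon^{-1}$ with $\epsilon=e^{\pi i/3}$.

For odd $\kappa$ there are none, and result 2 applies. For even $\kappa$ not divisible by $3$, any odd function of $c$ gives an element of $\mathfrak g$, and result 3 applies. For $6\mid\kappa$, restrict an additive function on $\mathbb Z[\epsilon]$ to $\mu_6$ and extend it by zero. Then result 4 applies, and $N\le9$ forces $\kappa=6$. $\square$

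**Proposition 4.3.** *Either $(\kappa,\nu)=(2,2)$ and $\mathfrak h$ is a simple ideal of a stable $\mathfrak{so}_4$, or $\mathfrak h$ becomes over $\bar K$ one of the algebras of Proposition 4.2. The algebras $\mathfrak{sl}_2\oplus\mathfrak{sp}_4$ and $\mathfrak{sl}_2\oplus\mathfrak{sl}_4$ do not occur.*

*Proof.* Let $\mathcal A$ be the unital associative $K$-algebra generated by $\mathfrak h$. Its radical is the kernel of the trace form, so it is stable. The radical maps $V$ onto a proper stable subspace, so it is zero. By Lemma 4.1 the centre of $\mathcal A$ is $K$.

By Tsen's theorem, $V=V_1\otimes V_2$ with $\mathcal A=\operatorname{End}V_1$. Thus
$$\mathfrak g=\mathfrak h\oplus\mathfrak{sl}(V_2)$$
is stable, semisimple and absolutely irreducible. The subspace $\mathfrak g\otimes H$ of $\operatorname{End}\hat V$ is graded by exponents, which means that $\Lambda$ normalizes it. So Proposition 4.2 applies to $\mathfrak g$.

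Suppose that $\mathfrak g\ne\mathfrak h$, or that $\mathfrak g$ has two non-isomorphic simple factors. In both cases $V=V'\otimes V''$ over $K$, with factors of dimension greater than $1$ and $\mathfrak g\subset\mathfrak{sl}(V')\oplus\mathfrak{sl}(V'')$.

Here $\kappa$ is even, so $\Lambda$ is traceless and lies in $\mathfrak g\otimes H$. Write $\Lambda=\Lambda'+\Lambda''$. Both summands are semisimple with complex eigenvalues. Neither is zero, since $\Lambda$ has a simple eigenvalue.

A generator of $\operatorname{Gal}(H/K_p)$ multiplies $\Lambda$, and hence $\Lambda'$ and $\Lambda''$, by a primitive $\kappa$-th root of unity. So $\dim V'\ge\kappa$ and $\dim V''\ge\kappa$. This leaves only $\mathfrak g=\mathfrak{so}_4$ with $\kappa=2$. $\square$

Let $I$ be the rank of $\operatorname{ad}\Lambda$ on $\mathfrak h\otimes H$.

**Proposition 4.4.** *We have $d_0\le I/\kappa$. If $\mathfrak h$ is absolutely simple, then $d_0=I/e\kappa$ with $e=1$ or $2$. If $e=2$, then $\kappa$ is odd and $\mathfrak h$ has a stable form $\mathfrak h_0$ over the fixed field of an involution $\sigma$ of $C$ that fixes $p$.*

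*Proof.* Let $\pi$ be the projection of $\mathfrak h\otimes K_p$ onto its fast part, and put $E=\mathcal E\pi(\mathfrak s)$. By (4.1), $\dim_{\mathcal E}E\le d_0$.

Conversely, choose $\mathcal D$-independent $y_1,\dots,y_{d_0}\in\mathfrak s$. Let $E_0$ be the span of the $\pi(y_a)$ over the operators of order $\le0$. The elements of $\sum\mathcal Dy_a$ that project into $E_0$ form a bounded subspace. Counting the $\nabla^iy_a$ with $i\le j$ gives
$$d_0\,j\le\dim_F(\partial^jE_0/E_0)+O(1)\le j\dim_{\mathcal E}E+O(1).$$
Hence $d_0=\dim_{\mathcal E}E$, and (2.2) gives $d_0\le I/\kappa$.

Let $\mathfrak h$ be absolutely simple, and let $\mathcal B$ be the unital $F$-algebra generated by $\operatorname{ad}\mathfrak s$. Then $K\mathcal B=\operatorname{End}_K\mathfrak h$. So $\mathcal B$ is a prime ring with a polynomial identity, and its centre is $Z=\mathcal B\cap K$.

By the Posner–Rowen theorem [R], $K_0\mathcal B$ is central simple over the fraction field $K_0$ of $Z$. So $K_0\mathcal B\otimes_{K_0}K$ embeds in $\operatorname{End}_K\mathfrak h$, and
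$$\mathfrak h=\mathfrak h_0\otimes_{K_0}K,\qquad\mathfrak h_0=K_0\mathfrak s .$$

The ring $Z$ is a stable $F$-subspace of $F\otimes\mathcal R$. Hence $Z=F\otimes Z_0$ with $Z_0\subset\mathcal R$. We have $Z_0\ne\mathbb C$, since $\mathfrak s$ is infinite-dimensional by (4.1). So $K_0$ contains a function whose only pole is $p$. The extension $K/K_0$ is therefore totally ramified at $p$, of some degree $e$. The closure of $K_0$ in $H$ is $F((h^{-e\kappa}))$ for some $h=z+\cdots\in\mathbb C((z^{-1}))$.

A non-zero element of $Z_0$ preserves $\mathfrak s$. It acts on $E$ injectively and $\mathcal E$-linearly, hence bijectively. As $E$ is closed, it is a vector space over $F((h^{-e\kappa}))$. So $E$ is the whole fast part of the completion of $\mathfrak h_0$, and (2.2) gives $d_0=I/e\kappa$.

The non-zero exponents of $\mathfrak h$ form a non-empty $\mu_{e\kappa}$-invariant subset of $\mathbb Q(\mu_\kappa)$. So $\mu_{e\kappa}\subset\mathbb Q(\mu_\kappa)$. This forces $e=1$, or $e=2$ with $\kappa$ odd. $\square$

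**Proposition 4.5.** *Suppose that $\kappa$ is even and the algebra $\mathfrak g$ from the proof of Proposition 4.3 preserves a non-zero bilinear form, or that $e=2$. Then $L$ is self-dual.*

*Proof.* In the first case put $\sigma=\mathrm{id}$ and $h=z$. In the second take $\sigma$ and $h$ as above, and extend $\sigma$ to $H$ by $h\mapsto-h$. Let $\mathcal N$ be the space of forms $b:V\times V\to K$ that are linear in the first argument, $\sigma$-linear in the second, and invariant under $\mathfrak g$, respectively $\mathfrak h_0$.

We claim that $\mathcal N$ is a stable line. In the first case this is Schur's lemma. In the second, $\mathfrak h=\mathfrak{sl}_N$, so the conjugate representation $\sigma^*V$ is isomorphic to $V^*$ or to $V$. These alternatives agree for $N=2$. If $N\geq3$ and $\sigma^*V\cong V$, the line of intertwiners is stable. The exponents $-c$ of $\sigma^*V$ are then a translate of the exponents $c$ of $V$, which is impossible for odd $\kappa$.

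Both $\sigma^*V$ and $V^*$ have the exponents $-c$, so $\mathcal N$ has exponent $0$. Hence the fast and slow parts of $V\otimes K_p$ are orthogonal, and a non-zero $b$ is non-degenerate on each.

The forms with $b(W_0,W_0)\subset F\otimes\mathcal R$ are the sections of a line bundle outside $p$. Their filtration by the order at $p$ is $\partial$-invariant. So a section $b$ of least pole order satisfies $\partial b=ab$ with $a\in F$.

Choose a non-zero meromorphic differential $\omega$ on $C$. On the fast part $\mathcal H$ put $\beta(v,w)=\operatorname{res}_p\,b(v,w)\,\omega$. This form is continuous, non-zero and $F$-bilinear, and
$$\beta(v,w)'=\beta(\partial v,w)+\beta(v,(\partial+a)w).$$
Write $\beta(X\psi,w)=\operatorname{res}_\partial(XQ_w)$ with $Q_w\in\mathcal E$. Then $Q_{(\partial+a)w}=-Q_w\partial$, and $Q_{fw}=Q_wf$ for $f\in F$. With $Q=Q_\psi$ this gives
$$\beta(X\psi,Y\psi)=\operatorname{res}_\partial(XQY^\star),$$
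where $\star$ is the anti-automorphism that fixes $F$ and sends $\partial$ to $-\partial-a$. We rescale $b$ so that $Q$ is monic.

Consider the elements of $W_0$ that vanish to high order at the poles $P\ne p$ of $\omega$, and whose slow component vanishes to high order at $p$. They form a $\mathcal D$-submodule $\mathcal DT\psi$ of finite codimension. By the residue theorem, $\beta$ vanishes on it. Hence $TQT^\star\in\mathcal D$, and $Q$ is rational.

Multiplication by $h^{2\kappa}$ is self-adjoint for $\beta$. Taking monic roots gives
$$h(L)\,Q=-Q\,h(L)^\star .$$
Comparing the terms below the leading ones gives $a=2h_0$, where $h=z+h_0+\cdots$.

It remains to show that $h_0=0$ when $e=2$. For $\kappa>1$ this follows from $F((h^{-\kappa}))=K_p=F((z^{-\kappa}))$. For $\kappa=1$ the slow part is non-zero, so by (2.4) the line $\mathcal N$ has a $\partial_m$-invariant lattice at $p$. Applying (2.4) to the fast part now gives $z^m+\sigma(z)^m=O(1)$. Since $\sigma(z)=-z-2h_0+\cdots$ and $m\ge2$, we get $h_0=0$. Thus $\star=*$, and (1.5) holds. $\square$

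These propositions combine into our main result.

**Theorem 4.6.** *Let $L$ be a solution of (1.1–3) for $m\in S$, with $d_0(L)>0$. Then its holonomy algebra over $\bar K$ and its number of fields are given by one of the following lines, where $N=\kappa+\nu$.*

| | $(\kappa,\nu)$ | $\mathfrak h$ | $d_0(L)$ |
|---|---|---|---|
| 1 | $N\ge2$ | $\mathfrak{sl}_N$ | $\kappa-1+2\nu$ |
| 2 | $\kappa$ odd, $N\ge2$ | $\mathfrak{sl}_N$ | $(\kappa-1)/2+\nu$ |
| 3 | $\kappa,\nu$ even, $N\ge4$ | $\mathfrak{sp}_N$ | $\kappa/2+\nu$ |
| 4 | $\kappa$ even, $N\geq3$ | $\mathfrak{so}_N$ | $\kappa/2-1+\nu$ |
| 5 | $(6,1)$ | $G_2$ | $2$ |
| 6 | $(6,2)$ | $\mathfrak{so}_7$ | $3$ |
| 7 | $(6,2)$ | $\mathfrak{sl}_3$ | $1$ |
| 8 | $(6,2)$ | $\mathfrak{sl}_2^{\oplus3}$ | $1$ |
| 9 | $(6,3)$ | $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ | at most $2$ |

*In line 4 with $(\kappa,\nu)=(2,2)$, the assertion is only that $\mathfrak h$ is a non-zero ideal of $\mathfrak{so}_4$ and $d_0(L)\le2$. In lines 2–8 the operator $L$ is self-dual.*

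*Proof.* Proposition 4.3 gives the algebras. Counting non-zero weights gives
$$I=\kappa(\kappa-1)+2\kappa\nu,\qquad \tfrac12\kappa^2+\kappa\nu,\qquad\tfrac12\kappa(\kappa-2)+\kappa\nu$$
for $\mathfrak{sl}_N$, $\mathfrak{sp}_N$ and $\mathfrak{so}_N$. In lines 5–9 one finds $I=12,18,6,6,12$.

Proposition 4.4 gives $d_0$ when $\mathfrak h$ is absolutely simple. Otherwise it gives $1\le d_0\le I/\kappa$, which settles line 8 and line 4 with $(\kappa,\nu)=(4,0)$. The last statement is Proposition 4.5. $\square$

**Corollary 4.7.** *If $w_j,q_i,r_i$ are differentially dependent, then one of (a)–(e) of §1 holds.*

*Proof.* If (a), (b) and (c) fail, then $d_0>0$ and $\kappa=k$, and $\nu=n$ by Proposition 2.2. Since $d_0\le d<k-1+2n$, line 1 is excluded. $\square$

**Corollary 4.8.** *If $2\in S$, in particular for a solution of the whole hierarchy, then $d_0(L)$ is $0$ or $\kappa-1+2\nu$.*

*Proof.* Let $d_0>0$. By (2.4), stable subspaces are also graded by the coefficient of $z^2$ in $\partial_2$. So $\Lambda^2$ normalizes $\mathfrak g\otimes H$. The numbers $c+c'$ and $c^2+c'^2$ determine $\{c,c'\}$, so results 1 and 2 in the proof of Proposition 4.2 give $\mathfrak g=\mathfrak{sl}_N$.

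If $e=2$, then $\partial_2$ has leading term $-2c^2z^2$ on the line $\mathcal N$, for every exponent $c$ of $V$. This is impossible for odd $\kappa$ and $N\ge2$. $\square$

**Corollary 4.9.** *For the $k$-th Gelfand–Dickey equations, $d(L)$ is $0$, $\kappa-1$, $(\kappa-1)/2$, $\kappa/2$ or $\kappa/2-1$ for a divisor $\kappa$ of $k$. If $k$ is an odd prime, then $d(L)$ is $0$, $(k-1)/2$ or $k-1$, and in the middle case $L$ is self-dual.*

*Proof.* For $n=0$ we have $\nu=0$ and $W_c=W$. So $d(L)=d_0(L)$ by Proposition 3.3. $\square$

## §5. Construction of the reductions

We now show that no line of the table can be omitted.

**Proposition 5.1.** *Every line of Theorem 4.6 occurs with $(k,n)=(\kappa,\nu)$ and with the largest listed value of $d_0$, provided that all $m\in S$ are odd in lines 2–4 and prime to $6$ in lines 5–9.*

*Proof.* Let $\mathfrak g$ be the complex Lie algebra in the table, or $\mathfrak{gl}_N$ in lines 1 and 2. We first choose a semisimple $\Lambda\in\mathfrak g$ whose eigenvalues are $\mu_k$ and $n$ zeros. We also choose $\gamma\in GL_N$ normalizing $\mathfrak g$, with
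$$\gamma^k=1,\qquad\gamma\Lambda\gamma^{-1}=\zeta\Lambda,$$
where $\zeta$ is a primitive $k$-th root of unity.

In lines 1–4, let $\gamma$ permute the eigenvectors with eigenvalues $c\in\mu_k$ cyclically. On their span use the form $\sum c\,x_cy_{-c}$ in line 3 and $\sum x_cy_{-c}$ in line 4. On $\ker\Lambda$ let $\gamma$ be the identity, except in line 3, where we take a diagonal similitude with the same multiplier.

In lines 5–9, let $\gamma$ induce the following automorphism of order $6$:

- the Coxeter automorphism, for $G_2$ and $\mathfrak{so}_7$;
- the twisted Coxeter automorphism, for $\mathfrak{sl}_3$;
- the cyclic shift of the factors whose cube, respectively square, is the Coxeter automorphism, for $\mathfrak{sl}_2^{\oplus3}$ and $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$.

Take for $\Lambda$ the cyclic element, which is semisimple [DS]. Its spectrum is $\mu_6$-invariant and $N<12$, so after scaling it is as required. The eigenvalues of $\Lambda^5$ are the complex conjugates of those of $\Lambda$. They satisfy the same rational linear relations, so $\Lambda^5\in\mathfrak g$. In all lines, therefore, $\Lambda^m\in\mathfrak g$ for $m\in S$.

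Put $\alpha=\operatorname{Ad}\gamma$ and $s=k$. In line 2, compose $\alpha$ with $X\mapsto-X^T$ and put $s=2k$. The space $\mathfrak p=\mathfrak g^\alpha\cap[\Lambda,\mathfrak g]$ has dimension $I/s$. Let $u$ be a $\mathfrak p$-valued differential indeterminate.

The standard dressing construction [DS, GHM] gives commuting flows on $u$ and commuting $\alpha$-equivariant operators
$$\partial+z\Lambda+u,\qquad\partial_m+z^m\Lambda^m+\cdots,$$
polynomial in $z$. They are simultaneously conjugate to operators $\partial+z\Lambda+O(z^{-1})$ and $\partial_m+z^m\Lambda^m+O(z^{-1})$ that commute with $\Lambda$.

Let $M$ be the module of rational vector functions with $v(\zeta z)=\gamma v(z)$. Its characteristic element is a basis of $\mathfrak p$, and
$$\nabla^j\chi=z^j(\operatorname{ad}\Lambda)^j\chi+\cdots .$$
So $\mathfrak m$ has rank $I/s$, and its $H$-span contains the fast part of $\mathfrak g\otimes H$. That part generates $[\mathfrak g,\mathfrak g]\otimes H$. As $\chi$ preserves submodules, $M$ is irreducible and embeds in its fast part.

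As in Proposition 2.2, the polynomial vectors whose slow component lies in a stable lattice form a module $W=\mathcal D\psi$ that satisfies (1.4). By the normal form above, $\psi$ satisfies (2.1). So $L\psi=z\psi$ defines a solution of (1.1).

Over a Picard–Vessiot extension, $(W+\lambda W)/W$ has a basis killed by all derivations. It is represented by elements $\partial^{-1}r_i\psi$. Let $q_i$ be the coordinates of $\lambda\psi$ in this basis. Then (1.2) and (1.3) hold.

After extension of scalars the spectral module of $L$ is $M$, so $(\kappa,\nu)=(k,n)$. Enlarging the differential field replaces $\phi$ by $A\phi'$ with $A$ of full row rank. By (3.2), this replaces $\mathfrak m$ by a submodule of the same rank. Hence $d_0(L)=I/s$, and the holonomy algebra contains $[\mathfrak g,\mathfrak g]$. These two facts single out the required line. $\square$

The last two lines have a concrete description. In line 8 the field $u$ solves a modified KdV equation, and the spectral module is the tensor product of its $2\times2$ linear problems at the three cube roots of $\lambda$. In line 9 it solves a modified Boussinesq equation, and the spectral module is the tensor product of its $3\times3$ linear problems at $\pm\sqrt\lambda$. The fifth Boussinesq flow thus gives a two-field reduction of the fifth flow of the $3$-vector $6$-constrained hierarchy. This is case (e).
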